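\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PGL}{\operatorname{PGL}_2}
\newcommand{\FX}{\operatorname{F}\!X}
\newcommand{\RF}{\operatorname{RF}\!X}
\newcommand{\RFp}{\operatorname{RF}_{+}\!X}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ent}{\operatorname{ent}}
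\newcommand{\im}{\operatorname{Im}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\cl}[1]{\overline{#1}}

\begin{document}

\title[Orbit closures for arbitrary $p$-adic Schottky groups]{$\PGL(\qp)$-orbit closures for arbitrary $p$-adic Schottky groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be any prime and $\K$ any quadratic extension of $\qp$. Let $\Gamma$ be any Zariski dense Schottky subgroup of $G=\PGL(\K)$, with limit set $\Lambda$, and view $G/\PGL(\qp)$ as the space of circles in $\PP(\K)$.

We prove that a circle meeting $\Lambda$ in a set of positive Assouad dimension either has a non-elementary stabilizer, or has a $\Gamma$-orbit which is dense in an explicit open and closed subset of the space of circles meeting $\Lambda$. If the intersection is uniformly perfect, then the orbit is closed or dense in this subset. We deduce a classification of all orbit closures when no circle meets $\Lambda$ in exactly one or two points, which contains the theorem of Jeoung and Lim on highly-branched groups. Examples show that ``closed or dense'' fails for general circles.
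\end{abstract}
\maketitle

\section{Introduction}

In a homogeneous space of finite volume over a local field of characteristic zero, orbit closures of groups generated by unipotent elements are homogeneous \cite{R,R2,MT}. For instance, a geodesic plane in a closed hyperbolic $3$-manifold is closed or dense \cite{R,Sha}.

In infinite volume, unipotent orbits seldom return to compact sets, and this rigidity can fail. McMullen, Mohammadi and Oh recovered it for convex cocompact acylindrical $3$-manifolds, where the return times are \emph{thick}, that is, present at every scale \cite{MMO,MMO2}. For extensions we refer to \cite{BO,LO}, and for the classification of invariant measures on manifolds with Fuchsian ends to \cite{Mi}. Jeoung and Lim \cite{JL} found a $p$-adic counterpart. They assume that $p$ is odd, that the quadratic extension is unramified, and that the group is \emph{highly-branched}. This is a lower bound on the degrees in the convex core, which forces thickness, together with a condition on the rotation angle of one element.

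In this article, we remove these assumptions. Thickness is replaced by positive entropy, and the only remaining hypothesis concerns the individual orbit.

Let $p$ be a prime and let $\K=\qp(\omega)$, $\omega^2\in\qp$, be a quadratic extension. Put
$$G=\PGL(\K),\qquad H=\PGL(\qp).$$
A \emph{circle} is a subset $g\PP(\qp)$ of $\PP(\K)$ with $g\in G$. We identify the space $\CC$ of circles with $G/H$, so that $\Gamma$-orbits of circles correspond to $H$-orbits in $\Gamma\backslash G$. By a \emph{Schottky group} we mean a finitely generated, torsion-free, non-cyclic discrete subgroup $\Gamma$ of $G$ (see \cite{Lub}). Let $\Lambda$ be its limit set, and let
$$\CC_\Lambda=\{C\in\CC: C\cap\Lambda\neq\varnothing\},\qquad \Gamma^C=\operatorname{Stab}_\Gamma(C).$$
We assume throughout that $\Lambda$ is not contained in a circle, that is, $\Gamma$ is Zariski dense over $\qp$. Nothing is lost: if $\Lambda$ lies in a circle, then that circle is $\Gamma$-invariant, and no other circle contains three points of $\Lambda$.

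\begin{dfn}\label{def:main}
Let $C$ be a circle.
\begin{enumerate}
\item Let $N_k(C)$ be the largest number of cosets of $p^k\zp$ in $\zp$ that meet $g^{-1}\Lambda$, over all $g$ with $gH=C$. The \emph{Assouad dimension} of $C\cap\Lambda$ is
$$\dim_A(C\cap\Lambda)=\lim_{k\to\infty}\tfrac1k\log_pN_k(C).$$
It is at least the Hausdorff dimension and the upper box dimension.
\item $C$ is \emph{$R$-thick} if $|C\cap\Lambda|\geq2$ and, whenever $gH=C$ and $g0,g\infty\in\Lambda$, there is $t\in\qp$ with $gt\in\Lambda$ and $p^{-R}\leq|t|\leq p^R$. It is \emph{thick} if this holds for some $R$, that is, if $C\cap\Lambda$ is uniformly perfect.
\item $\Gamma$ has the \emph{three-point property} if every circle that meets $\Lambda$ meets it in at least three points.
\end{enumerate}
\end{dfn}

\subsection{Main theorems}
In Section \ref{ss:comp} we define the \emph{components} of $\CC_\Lambda$. They are disjoint, $\Gamma$-invariant, open and closed subsets of $\CC_\Lambda$, and there are at most two of them (four if $p=2$). Every circle with three points in $\Lambda$ lies in a component. If the multipliers of $\Gamma$ generate a dense subgroup of $\K^\times/\qp^\times$, then $\CC_\Lambda$ itself is the only component.

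\begin{thm}\label{thm:main}
Let $\Gamma$ be any Zariski dense Schottky subgroup of $G$. Let $C$ be a circle with $\dim_A(C\cap\Lambda)>0$. Then either $\cl{\Gamma C}$ is the component of $C$, or the following hold:
\begin{enumerate}
\item $\Gamma^C$ is non-elementary;
\item outside a set of Hausdorff dimension zero, every point of $C\cap\Lambda$ is a conical limit point of $\Gamma^C$;
\item if $C$ is thick, then $\Gamma C$ is closed and discrete, and $\Gamma^C$ is finitely generated with limit set $C\cap\Lambda$.
\end{enumerate}
\end{thm}

Thick circles have positive dimension. So for every $\Gamma$, the orbit of a thick circle is closed or dense in its component. Under the three-point property this covers all of $\CC_\Lambda$. Let $D_\Gamma\subset\K^\times$ be the group generated by $\qp^\times$, the squares, and the determinants of elements of $\Gamma$.

\begin{thm}\label{thm:three}
Suppose that $\Gamma$ has the three-point property. Then $\CC_\Lambda$ is open in $\CC$, and for $C=g_CH\in\CC$ exactly one of the following holds:
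\begin{enumerate}
\item $C\cap\Lambda=\varnothing$, and $\Gamma C$ is closed and discrete;
\item $\Gamma C$ is closed and discrete, and $\Gamma^C$ is a Schottky group with limit set $C\cap\Lambda$;
\item $\cl{\Gamma C}$ is the component of $C$, which is $\{gH\in\CC_\Lambda:\det g\in(\det g_C)D_\Gamma\}$.
\end{enumerate}
Moreover, a $\Gamma$-invariant subset of a component is either dense in it or a finite union of closed orbits.
\end{thm}

Circles with exactly two points in $\Lambda$ are a true obstruction.

\begin{thm}\label{thm:converse}
Suppose that no circle meets $\Lambda$ in exactly one point. Then $\Gamma$ has the three-point property if and only if every $C\in\CC_\Lambda$ has a non-elementary stabilizer or an open orbit closure.
\end{thm}

The closest earlier result is \cite[Theorem 1.2]{JL}. A highly-branched group has the three-point property \cite[Section 3.3]{JL}, and its rotation condition gives $D_\Gamma=\K^\times$. So Theorem \ref{thm:three} contains that result. It also replaces the rotation condition by the necessary and sufficient condition $D_\Gamma=\K^\times$ for the dense orbits to fill $\CC_\Lambda$. High-branchedness requires degree at least $p^2-p+2$ at every vertex of the convex core, whereas degree $O(p\log p)$ can be enough for the three-point property (Example \ref{ex:low}).

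We now describe the proof and its sources. Magnifying $C\cap\Lambda$ produces a stationary Markov chain of positive entropy; this is Furstenberg's construction of CP-chains \cite{Fu}. We study the closure of the $\qp$-unipotent orbit of a typical point. As in the topological method of Margulis used in \cite{MMO,JL}, the aim is to make this closure invariant under a larger group, but we have no control at a prescribed scale. We first use the symmetry of entropy under time reversal to find a stable displacement, and apply a drift in the spirit of \cite{BQ}. We then borrow from Lindenstrauss's low entropy method \cite{Li} the idea of sliding along the geodesic until two times are simultaneously good. This shows that the limiting circles have non-elementary stabilizers. An isolation argument, related to those in \cite{MMO,MMO2}, transfers the conclusion back to $C$.

\begin{rmk}
The hypotheses in Theorem \ref{thm:main} cannot be dropped. In Example \ref{ex:exotic}, a circle of positive Hausdorff dimension has an orbit that is neither closed nor dense. So thickness is needed in (3); compare the exotic plane of Zhang \cite{Zh}. The same example gives a non-dense orbit with $C\cap\Lambda$ infinite and $\Gamma^C$ cyclic. In Example \ref{ex:wild}, orbit closures in dimension zero reproduce arbitrary closures of geodesics in a finite graph.

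We leave two questions open. We do not know whether conclusion (1) of Theorem \ref{thm:main} holds for all non-dense orbits with $C\cap\Lambda$ uncountable. Nor do we know whether the assumption in the first sentence of Theorem \ref{thm:converse} can be removed.
\end{rmk}

\section{Preliminaries}

This section fixes notation, describes nearby circles by quadratic polynomials, defines the components, and constructs the examples.

\subsection{Frames and limit sets}
Let $\OO$ be the ring of integers of $\K$, normalize $|p|=p^{-1}$, and write $\im(x+\omega y)=y$ for $x,y\in\qp$. Put
$$u(z)=\begin{pmatrix}1&z\\0&1\end{pmatrix},\quad u^-(z)=\begin{pmatrix}1&0\\z&1\end{pmatrix},\quad a(\lambda)=\begin{pmatrix}\lambda&0\\0&1\end{pmatrix},\quad a=a(p),$$
and $N=u(\K)$, $U=u(\qp)$, $U^-=u^-(\qp)$, $A=a(\qp^\times)$. Then
$$u(z)a(\lambda)=a(\lambda)u(z/\lambda),\qquad u^-(z)a(\lambda)=a(\lambda)u^-(\lambda z).$$
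The stabilizer of $\infty$ in $H$ is $AU$, and $AU\backslash H$ is compact.

Let $\LL$ be $\qp$ or $\K$, and let $\Delta<\PGL(\LL)$ be torsion-free, discrete and non-elementary (that is, not cyclic). We use the following standard facts. Compact subgroups act freely on $\Delta\backslash\PGL(\LL)$. Each $\delta\neq e$ in $\Delta$ is conjugate to some $a(\lambda)$ with $|\lambda|\neq1$; we call $\lambda$ a \emph{multiplier} and write $\delta^\pm$ for the attracting and repelling fixed points. The limit set $\Lambda_\Delta$ is perfect, the action on it is minimal, and the pairs $(\delta^+,\delta^-)$ are dense in $\Lambda_\Delta^2$. In particular, $\Delta$ is topologically transitive on pairs of distinct limit points. A point $g0$ is a \emph{conical} limit point if $(\Delta ga^n)_{n\geq0}$ has a convergent subsequence.

Let $T_G$ be the Bruhat--Tits tree of $G$, let $S_\Gamma=\hull(\Lambda)\subset T_G$, and let $X=\Gamma\backslash T_G$. As $\Gamma$ is finitely generated, $\Gamma\backslash S_\Gamma$ is finite and every point of $\Lambda$ is conical. Put $\FX=\Gamma\backslash G$ and
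$$\RFp=\{\Gamma g:g\infty\in\Lambda\},\qquad \RF=\{\Gamma g:g0,\,g\infty\in\Lambda\}.$$
The set $\RF$ is compact and invariant under $a(\K^\times)$.

\begin{lem}\label{lem:zoom}
Let $(g_k)$ be bounded in $G$ with $g_k0\in\Lambda$, and let $\lambda_k\to0$ in $\K^\times$. Then a subsequence of $\Gamma g_ka(\lambda_k)$ converges to a point of $\RF$.
\end{lem}
\begin{proof}
We may assume that $g_k\to g$. Fix $\eta\in\Lambda-\{g0\}$. The sequence $c_k=1/(g_k^{-1}\eta)$ is eventually bounded, and $\Gamma g_ku^-(c_k)\in\RF$. Hence $\Gamma g_ka(\lambda_k)\in\RF\,u^-(-\lambda_kc_k)$.
\end{proof}

\subsection{Nearby circles}
For $q(t)=q_0+q_1t+q_2t^2\in\qp[t]$, put $\|q\|=\max|q_i|$ and
$$r_q=\begin{pmatrix}q_1/2&q_0\\-q_2&-q_1/2\end{pmatrix},\qquad v(q)=1+\omega r_q\in G,$$
whenever the last matrix is invertible. For a constant $w$ we have $v(w)=u(\omega w)$. Since $\operatorname{Lie}G=\omega\,\mathfrak{sl}_2(\qp)\oplus\mathfrak{sl}_2(\qp)$, the map $(q,h)\mapsto v(q)h$ is a homeomorphism from a neighborhood of $(0,e)$ onto a neighborhood of $e$ in $G$.

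For $h\in H$, define $q^h$ by $r_{q^h}=h^{-1}r_qh$. A direct computation gives
\begin{equation}\label{eq:poly}
v(q)h=h\,v(q^h),\qquad q^{u(t)a(\lambda)}(s)=\lambda^{-1}q(t+\lambda s),\qquad q^{u^-(t)}(0)=q(0).
\end{equation}
If $q\neq0$ has roots $z_i\in\cl{\qp}$, then $|q(t)|=\|q\|\prod_i|t-z_i|/\max(1,|z_i|)$. So for $0<\rho<1$,
\begin{equation}\label{eq:small}
\{t\in\zp:|q(t)|<\rho^2\|q\|\}\ \text{ lies in two balls of radius }\rho.
\end{equation}

\subsection{Horospherical orbits and components}\label{ss:comp}
The next lemma adapts the arguments of Dal'bo \cite{Da} and Ferte \cite{Fe}. Let $\Delta<\PGL(\LL)$ be as above, not necessarily finitely generated, and let
$$E=\{g\,u(\LL):g\in\PGL(\LL),\ g\infty\in\Lambda_\Delta\}.$$
The group $\LL^\times$ acts on $E$ on the right through $a(\cdot)$. This action commutes with $\Delta$ and makes $E$ a principal bundle over $\Lambda_\Delta$.

\begin{lem}\label{lem:horo}
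There are a closed cocompact subgroup $\Sigma<\LL^\times$ and a closed $\Delta$-invariant set $E_0\subset E$, meeting each fiber in one $\Sigma$-orbit, such that:
\begin{enumerate}
\item if $\epsilon\in E$ lies over a conical limit point, then $\cl{\Delta\epsilon}$ is the $\LL^\times$-translate of $E_0$ containing $\epsilon$;
\item $\Sigma$ contains all multipliers of $\Delta$ and the squares of all cross-ratios of four distinct limit points.
\end{enumerate}
\end{lem}
\begin{proof}
Identify $g\,u(\LL)$ with the nilpotent matrix $g\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)g^{-1}$. Then $\LL^\times$ acts by scalars. Fix $\gamma\neq e$ in $\Delta$ and $\epsilon_0\in E$ over $\gamma^+$, so that $\gamma\epsilon_0=\lambda\epsilon_0$ with $|\lambda|>1$. The set $E_0=\cl{\Delta\epsilon_0}$ is invariant under $\lambda^\Z$. The compact space $E/\lambda^\Z$ contains a $\Delta$-minimal set, which projects onto $\Lambda_\Delta$. Its translates therefore partition $E/\lambda^\Z$, and $E_0/\lambda^\Z$ is one of them. So the translates of $E_0$ partition $E$. Let $\Sigma\ni\lambda$ be the stabilizer of $E_0$.

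(1) By conicality, $\delta_n\epsilon\to0$ for some $\delta_n\in\Delta$. Passing to a subsequence and multiplying by a fixed element of $\Delta$, we may assume that the base points of $\delta_n\epsilon$ converge to a point other than $\gamma^-$. For suitable $k_n\to\infty$, the sequence $\gamma^{k_n}\delta_n\epsilon$ then accumulates at a nonzero multiple of $\epsilon_0$. Thus $\cl{\Delta\epsilon}$ contains a translate of $E_0$. It is also contained in one.

(2) If $\lambda'$ is a multiplier of $\delta$, then $\delta\epsilon=\lambda'\epsilon$ for some $\epsilon\in E$. Hence $\lambda'\in\Sigma$. Now let $\alpha,\beta\in\Delta$ have four distinct fixed points. Lift them to matrices with eigenvalues $1,\lambda_\alpha$ and $1,\lambda_\beta$, where $|\lambda_\alpha|,|\lambda_\beta|<1$. Their powers converge to rank one projections, and
$$\operatorname{tr}(\alpha^n\beta^n)\longrightarrow c=\frac{(\alpha^+-\beta^-)(\beta^+-\alpha^-)}{(\alpha^+-\alpha^-)(\beta^+-\beta^-)}\neq0.$$
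So $\alpha^n\beta^n$ has an eigenvalue $c_n\to c$ and a multiplier $(\lambda_\alpha\lambda_\beta)^n/c_n^2$. Thus $c^2\in\Sigma$. The density of pairs of fixed points finishes the proof.
\end{proof}

An uncountable closed subgroup of $\qp^\times$ is open. So $\Sigma$ is open when $\LL=\qp$. Interchanging $0$ and $\infty$, we get the following.

\begin{cor}\label{cor:horo}
Let $\Delta<H$ be as above and let $h\in H$. If $h0$ is a conical limit point of $\Delta$, then $ha(\lambda)\in\cl{\Delta hU^-}$ for all $\lambda$ in a neighborhood of $1$ in $\qp^\times$.
\end{cor}

From now on $\Sigma$, $E$ and $E_0$ refer to $\Gamma<G$. Put $\Theta=\K^\times/\Sigma\qp^\times$.

We claim that $\Theta$ is finite. Closed subgroups of the one-dimensional compact $p$-adic Lie group $\K^\times/\qp^\times$ are finite or open. So if the claim fails, then $\Sigma\cap\OO^\times$ has finite image there, and $\Sigma$ has countable image. By Lemma \ref{lem:horo}(2), $\Lambda$ is then covered by countably many circles. By Baire's theorem, one circle contains a non-empty open subset of $\Lambda$. Any four points of $\Lambda$ can be moved into this subset by $\Gamma$. So $\Lambda$ lies in a circle, which we have excluded.

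Define $\tau:\RFp\to\Theta$ by $\tau(\Gamma g)=\lambda$ when $gN\in E_0a(\lambda)$. This function is continuous and $AN$-invariant, and $\tau(xa(\lambda))=\tau(x)\lambda$. It depends only on $C=gH$ and $\xi=g\infty$, so we also write it as $\tau(C,\xi)$.

Let $\sigma\in H$ be the map $z\mapsto1/z$. For $\Gamma g\in\RF$, the product $\tau(\Gamma g)\tau(\Gamma g\sigma)$ depends only on $(g0,g\infty)$. It is continuous and $\Gamma$-invariant, so by topological transitivity it is a constant $\kappa$. Thus
\begin{equation}\label{eq:kappa}
\tau(C,\xi)\tau(C,\eta)=\kappa\qquad\text{for distinct }\xi,\eta\in C\cap\Lambda.
\end{equation}

\begin{dfn}
The \emph{components} of $\CC_\Lambda$ are the sets
$$\CC_\theta=\{C\in\CC_\Lambda:\tau(C,\xi)=\theta\text{ for some }\xi\in C\cap\Lambda\},\qquad\theta\in\Theta,\quad\theta^2=\kappa.$$
\end{dfn}

Their number is at most $|\Theta/\Theta^2|\leq[\K^\times:\qp^\times\K^{\times2}]$, which is $2$ for odd $p$ and $4$ for $p=2$.

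\begin{lem}\label{lem:comp}
The components are disjoint, and they are open and closed in $\CC_\Lambda$. Every circle with three points in $\Lambda$ lies in a component. If $x\in\RFp$ and the circles of $xH$ lie in $\CC_\theta$, then $\cl{xNH}$ is the $H$-invariant set corresponding to $\CC_\theta$.
\end{lem}
\begin{proof}
For each $\theta\in\Theta$, the set $\tau^{-1}(\theta)$ is closed and $AU$-invariant, so $\tau^{-1}(\theta)H$ is closed. These finitely many sets cover $\CC_\Lambda$. If $\theta^2=\kappa$, then $\tau^{-1}(\theta)H$ is disjoint from the others by \eqref{eq:kappa}. If $|C\cap\Lambda|\geq3$, then \eqref{eq:kappa} shows that $\tau(C,\cdot)$ is a constant with square $\kappa$. Finally, $\cl{xN}A=\tau^{-1}(\tau(x))$ by Lemma \ref{lem:horo}(1).
\end{proof}

\subsection{Construction of examples}

\begin{ex}\label{ex:low}
Let $\K$ be unramified and $p$ large. The edges at a vertex $\mathbf v$ of $T_G$ form a copy of $\PP(\mathbb F_{p^2})$. The edges at $\mathbf v$ in the hull of a circle through $\mathbf v$ form one of the $p(p^2+1)$ translates of $\PP(\mathbb F_p)$. Select each edge independently with probability $6p^{-1}\log p$. The probability that some translate contains at most two selected edges is at most
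$$p(p^2+1)\tbinom{p+1}{2}(1-6p^{-1}\log p)^{p-1}=O(1/p).$$
So some set of $d=O(p\log p)$ edges, with $d$ even, meets every translate at least three times. Orient these edges away from $\mathbf v$ and pair them. For each pair, choose an element of $G$ sending the reverse of one edge to the other. These elements generate a Schottky group $\Gamma$ for which $S_\Gamma$ is $d$-regular with vertex set $\Gamma\mathbf v$. The hull of a circle meets $S_\Gamma$, if at all, in a tree with all degrees at least $3$. So $\Gamma$ has the three-point property. Here $\dim\Lambda=\log_p(d-1)=1+o(1)$, while highly-branched groups have $\dim\Lambda=2-o(1)$.
\end{ex}

The other two examples use ping-pong. Let $\Gamma_2$ be infinite cyclic or Schottky, and let $B$ be a small ball away from its limit set, with pairwise disjoint $\Gamma_2$-translates. Let $\Gamma_1$ be infinite cyclic or Schottky, with $\delta(B^c)\subset B$ for all $\delta\neq e$ in $\Gamma_1$. Then $\Gamma=\Gamma_1*\Gamma_2$ is a Schottky group. Suppose that a circle $C$ misses $\gamma B$ for all $\gamma\neq e$ in $\Gamma_2$, and that $C$ either misses $B$ or is $\Gamma_1$-invariant. Induction on reduced words shows that $\gamma C$ lies in a $\Gamma_2$-translate of $B$, unless $\gamma\in\Gamma_2$ in the first case or $\gamma\in\Gamma_2\Gamma_1$ in the second. The circles lying in no such translate form an open set $\mathcal V$, since the translates shrink to points. Therefore
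\begin{equation}\label{eq:pp}
\cl{\Gamma C}\cap\mathcal V=\cl{\Gamma_2C}\cap\mathcal V.
\end{equation}

\begin{ex}\label{ex:exotic}
Let $\Gamma_2=\langle a\rangle$, let $B$ be a small ball around $\omega$, and put $C_z=(z+\qp)\cup\{\infty\}$. Take $C=C_\omega$ and choose $\Gamma_1$ in the stabilizer of $C$. Then $\Gamma^C=\Gamma_1$ and $C\cap\Lambda\supset\Gamma_1\infty$ is infinite. Since $0\in\Lambda-C$, the group $\Gamma$ is Zariski dense. By \eqref{eq:pp},
$$\cl{\Gamma C}\cap\mathcal V=\{C_{p^n\omega}:n\in\Z\}\cup\{C_0\},\qquad C_0\notin\Gamma C.$$
The component of $C$ contains every $C_z$, because $\tau$ is $N$-invariant. So $\Gamma C$ is neither closed nor dense in its component. If $\Gamma_1$ is Schottky, then $C\cap\Lambda\supset\Lambda_{\Gamma_1}$ has positive Hausdorff dimension. We may also take $\Gamma_1$ cyclic.
\end{ex}

\begin{ex}\label{ex:wild}
This example is modeled on the quasifuchsian examples of \cite{MMO}. Let $\Gamma_2<H$ be Schottky with limit set $\Lambda_2\neq\PP(\qp)$. For $h\in H$, the circle $h(\omega\qp\cup\{\infty\})$ depends only on $\{\xi,\eta\}=\{h0,h\infty\}$; call it $C_{\xi\eta}$. The union of the circles $C_{\xi\eta}$ with $\xi,\eta\in\Lambda_2$ consists of $\Lambda_2$ and the $\Gamma_2$-orbit of a compact set disjoint from $\PP(\qp)$. It is therefore closed, and it misses a small ball $B$ centered in $\PP(\qp)-\Lambda_2$. Let $\Gamma_1$ be cyclic with fixed points outside $\PP(\qp)$. By \eqref{eq:pp}, for distinct $\xi,\eta\in\Lambda_2$,
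$$\cl{\Gamma C_{\xi\eta}}\cap\mathcal V=\big\{C_{\xi'\eta'}:\xi'\neq\eta',\ \{\xi',\eta'\}\in\cl{\Gamma_2\{\xi,\eta\}}\big\}.$$
So the closure of any geodesic of the finite graph $\Gamma_2\backslash\hull(\Lambda_2)$ appears in an orbit closure of the Zariski dense group $\Gamma$.
\end{ex}

\section{Unipotent dynamics of positive entropy}\label{s:unip}

A closed $H$-invariant set $Z\subset\FX$ is \emph{$N$-free} if it contains no orbit $xN$ with $x\in\RFp$. We use the same word for the corresponding closed $\Gamma$-invariant set of circles. Fix an $N$-free set $Z$. Our goal is Corollary \ref{cor:conical}: positive entropy in $Z$ can only come from circles with non-elementary stabilizers.

\subsection{The chain of magnifications}
Let $\mathcal S$ be the set of pairs $s=(x,\nu)$, where $x\in Z$ and $\nu$ is a probability measure on $\zp$ with $xu(\supp\nu)\subset\RF$. This set is compact. Consider the following Markov chain on $\mathcal S$. From $s=(x,\nu)$, choose a digit $i\in\{0,\dots,p-1\}$ with probability $\nu(i+p\zp)$. Then move to $(xu(i)a,\nu^i)$, where $\nu^i$ is the law of $(t-i)/p$ under $\nu$ conditioned on $i+p\zp$. The transition operator preserves continuous functions. The Shannon entropy $\ent(s)$ of the digit $i$ is a continuous function of $s$.

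In the rest of this section, $\mathbf m$ is an ergodic stationary probability measure on $\mathcal S$ with
$$\bar h=\int\ent\,d\mathbf m>0.$$
Let $s_n=(x_n,\nu_n)$, $n\in\Z$, be the corresponding two-sided stationary chain, which is ergodic. As $U$ acts freely on $\FX$, the digit $i_n$ is determined by $s_n$ and $s_{n+1}$. Put
$$\FF_n=\sigma(s_k:k\leq n),\qquad t_n=\sum_{k\geq0}i_{n+k}p^k,\qquad y_n=x_nu(t_n).$$
Given $\FF_n$, the law of $t_n$ is $\nu_n$. We have $y_n\in Z\cap\RF$ and $y_{n+1}=y_na$. So the law $\mu$ of $y_0$ is $a$-invariant and ergodic. For a Borel set $L$ and any $j,k\in\Z$,
\begin{equation}\label{eq:cond}
\Prob(y_k\in L\mid\FF_j)=\nu_j\{t:x_ju(t)a^{k-j}\in L\}.
\end{equation}
The phrase ``a.e.\ $y$'' refers to $\mu$.

\begin{lem}\label{lem:rec}
Almost surely, every $\nu_j$ is non-atomic. For a.e.\ $y$, there is a sequence $t\to\infty$ in $\qp$ along which $yu(t)\to y$.
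\end{lem}
\begin{proof}
The variables $-\log\nu_n(i_n+p\zp)$ have mean $\bar h>0$, and their sum over $j\leq n<k$ is $-\log\nu_j(t_j+p^{k-j}\zp)$. By the ergodic theorem, almost surely
\begin{equation}\label{eq:decay}
\nu_j(t_j+p^{k-j}\zp)\to0
\end{equation}
as $k\to\infty$ with $j$ fixed, and also as $j\to-\infty$ with $k$ fixed. The first limit gives $\nu_j(\{t_j\})=0$, so $\nu_j$ is non-atomic.

Let $O$ belong to a countable base of $\FX$. By \eqref{eq:cond},
$$\Prob(y_0\in O\mid\FF_j)=\nu_j\{t:y_0u(p^j(t-t_j))\in O\}.$$
As $j\to-\infty$, this converges to $\Prob(y_0\in O\mid\bigcap_j\FF_j)$, which is almost surely positive on $\{y_0\in O\}$. By \eqref{eq:decay}, the $t$ with $|p^j(t-t_j)|\leq p^{-k}$ contribute nothing in the limit, for any fixed $k\in\Z$. So the returns to $O$ are unbounded.
\end{proof}

\subsection{Invariance of unipotent orbit closures}
Put $Y(y)=\cl{yU}$, so that $Y(ya)=Y(y)a$. This is a Borel map into the compact metrizable space of closed subsets of $\FX$ (Fell topology). By Lusin's theorem, every conull set contains compact sets $L$ of measure close to $1$ on which $Y$ is continuous. We call them \emph{Lusin sets}. They have the following property:
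\begin{equation}\label{eq:lusin}
y^{(k)}\to y\text{ in }L,\quad g_k\to g,\quad y^{(k)}g_k\in Y(y^{(k)})\quad\Longrightarrow\quad yg\in Y(y).
\end{equation}
The group $AN$ normalizes $U$. So for $b\in AN$, the condition $yb\in Y(y)$ is equivalent to $Y(y)b\subset Y(y)$. Hence
$$\mathcal B(y)=\{b\in AN:yb\in Y(y)\}$$
is a closed semigroup containing $U$.

\begin{lem}\label{lem:W}
For a.e.\ $y$, we have $\mathcal B(y)\cap N=U$.
\end{lem}
\begin{proof}
The set $W(y)=\{z:u(z)\in\mathcal B(y)\}$ is a closed subsemigroup of $\K$. It is a subgroup, since $(p^n-1)z\to-z$. As $Z$ is $N$-free, $W(y)\neq\K$. So $W(y)$ is $\qp$ or $\qp+\omega p^k\zp$ for some $k\in\Z$. Since $W(ya)=p^{-1}W(y)$, the disjoint events indexed by $k$ have equal measure, and so are null.
\end{proof}

\begin{lem}\label{lem:twin}
For a.e.\ $y$, there is $c\in\K^\times$ with $yu^-(c)\in Y(y)$.
\end{lem}
\begin{proof}
Let $J_l<G$ be the image of the matrices congruent to $1$ modulo $p^l\OO$. Fix $l\geq2$, and consider the finite-valued stationary process $P_k=y_kJ_l$. The $\sigma$-algebra $\mathcal Y$ generated by $Y(y_0)=Y(x_0)$ is shift-invariant and is contained in $\FF_0$.

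We have $y_k=x_0a^ku(p^{-k}t_0)$. So $P_k$ is $\FF_0$-measurable for $k\leq-l$. Also, $P_{1-l}$ and $\FF_0$ determine $i_0$, because $J_{l-1}$ acts freely. Write $\mathsf H$ for conditional entropy. The entropy of a process relative to an invariant $\sigma$-algebra is unchanged by time reversal, so
$$\mathsf H\big(P_0\mid(P_k)_{k\geq1},\mathcal Y\big)=\mathsf H\big(P_{1-l}\mid(P_k)_{k\leq-l},\mathcal Y\big)\geq\mathsf H(i_0\mid\FF_0)=\bar h.$$
Given $P_1$, the variable $P_0$ takes at most $[aJ_la^{-1}:aJ_la^{-1}\cap J_l]=p^2$ values. So the conditional law of $P_0$ on the left is not a point mass with probability at least $\alpha=\bar h/\log p^2$. Therefore, for a set of $y$ of measure at least $\alpha$, there is $y'$ with
$$Y(y')=Y(y),\qquad y'\notin yJ_l,\qquad y'a^k=ya^kg_k\ \text{ with }g_k\in J_l\text{ for all }k\geq1.$$

Since $J_{l-1}$ acts freely, $g_{k+1}=a^{-1}g_ka$. This forces $g_1$ to be lower triangular. Hence $y'=yu^-(c)a(\lambda)$ with $\lambda\in1+p^l\OO$ and $c\in p^{l-1}\OO-p^l\OO$. Translating by $a^{1-l}$, we see that
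$$E_l=\{y:yu^-(c)a(\lambda)\in Y(y)\text{ for some }c\in\OO-p\OO,\ \lambda\in1+p^l\OO\}$$
has measure at least $\alpha$. These sets decrease with $l$. By compactness, every point of $\bigcap_lE_l$ satisfies the conclusion of the lemma. The set of points satisfying it is $a$-invariant, hence conull.
\end{proof}

\begin{prop}\label{prop:A}
There is an open subgroup $\mathcal A<\qp^\times$ of finite index such that $a(\mathcal A)\subset\mathcal B(y)$ for a.e.\ $y$.
\end{prop}
\begin{proof}
Suppose that $yu^-(c)\in Y(y)$. Let $t\in\qp$ with $d=1-ct\neq0$. We have
$$u^-(c)u(t/d)=u(t)a(d^2)u^-(cd).$$
Put $r=\im(t/d)$, so that $t/d-\omega r\in\qp$. Then $yu^-(c)u(t/d-\omega r)\in Y(y)$. Multiplying by $a^n$, we get
\begin{equation}\label{eq:drift}
y'a(d^2)u^-(p^ncd)u(-\omega p^{-n}r)\in Y(y'),\qquad\text{where }y'=yu(t)a^n.
\end{equation}

\noindent\textbf{Step 1.} \emph{For a.e.\ $y$, every $c$ with $yu^-(c)\in Y(y)$ lies in $\qp$.}

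Otherwise there is a compact set $Q\subset\K-\qp$ such that
$$E'=\{y:yu^-(c)\in Y(y)\text{ for some }c\in Q\}$$
has measure $3\eta>0$. Take a Lusin set $L$ with $\mu(L)>1-\eta$ on which Lemma \ref{lem:W} holds. Given the chain, draw $\tilde t$ with law $\nu_0$, and put $t=\tilde t-t_0\in\zp$. By Lemma \ref{lem:rec}, there is $\rho>0$ with $\Prob(|t|<\rho)<\eta$. For each $n$, the point $y'=y_0u(t)a^n=x_0u(\tilde t)a^n$ has law $\mu$. So for each $n$ there is an outcome with
$$y_{-n}\in E',\qquad|t|\geq\rho,\qquad y'\in L.$$
For this outcome, \eqref{eq:drift} applies to $y=y_0$ with $c=p^nc_n$ and $c_n\in Q$. As $n\to\infty$,
$$d\to1,\qquad p^ncd\to0,\qquad p^{-n}r=t^2\im c_n+o(1),$$
and $|t^2\im c_n|$ is bounded above and away from zero. By \eqref{eq:lusin}, some $y\in L$ satisfies $yu(\omega w)\in Y(y)$ with $w\neq0$. This contradicts Lemma \ref{lem:W}.

\noindent\textbf{Step 2.} The closed semigroup $\mathcal A(y)=\{\lambda\in\qp^\times:a(\lambda)\in\mathcal B(y)\}$ satisfies $\mathcal A(ya)=\mathcal A(y)$. By ergodicity it equals a fixed semigroup $\mathcal A$ almost everywhere. \emph{We claim that $\mathcal A$ is uncountable and is not contained in $\zp^\times$.}

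Let $f(y)=\sup\{|c|:yu^-(c)\in Y(y)\}$. Then $f(ya)=f(y)/p$, and $f>0$ a.e.\ by Lemma \ref{lem:twin}. Invariance of $\mu$ gives $f=\infty$ a.e. Take a Lusin set $L$ of positive measure on which $\mathcal A(y)=\mathcal A$. Almost surely, for $\nu_0$-a.e.\ $\tilde t$, the point $x_0u(\tilde t)a^n$ lies in $L$ for infinitely many $n\geq0$. Apply \eqref{eq:drift} with $y=y_0$ and $t=\tilde t-t_0$. By Step 1 we have $r=0$, so \eqref{eq:lusin} gives $(1-ct)^2\in\mathcal A$ whenever $ct\neq1$. Here $t$ takes uncountably many values, and $|c|$ can be taken arbitrarily large. The claim follows.

\noindent\textbf{Step 3.} \emph{$\mathcal A$ is a group.} Let $\lambda=p^k\theta\in\mathcal A$ with $\theta\in\zp^\times$. Apply Poincar\'e recurrence to the product of $a^k$ with the rotation of $\zp^\times$ by $\theta$. For a.e.\ $y$ we obtain a sequence $n\to\infty$ along which $ya(\lambda)^n\to y$. Since $ya(\lambda)^{n-1}\in Y(y)$, we get $ya(\lambda)^{-1}\in Y(y)$. So $\lambda^{-1}\in\mathcal A$.

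By Steps 2 and 3, $\mathcal A$ is open and of finite index.
\end{proof}

\subsection{Unipotent blowup without thickness}
By ergodicity, $\cl{yH}$ equals a fixed set $Z_0\subset Z$ for a.e.\ $y$.

\begin{lem}\label{lem:parallel}
For a.e.\ $y$, if $yu(z)\in Z_0$, then $z\in\qp$.
\end{lem}
\begin{proof}
By Proposition \ref{prop:A}, $Y(y)A$ is a finite union of translates of $Y(y)$. So it is closed and $AU$-invariant, and $Z_0=Y(y)H$. Thus $yu(z)hAU\subset Y(y)A$ for some $h\in H$.

We claim that $yu(z)\in Y(y)A$. This is clear if $h\infty=\infty$. Otherwise let $t'=h\infty\in\qp$. For $t\neq t'$, the element $u(t)u^-(1/(t'-t))$ sends $\infty$ to $t'$, so it lies in $hAU$. Hence
$$yu(t)u(z)u^-(1/(t'-t))\in Y(y)A.$$
Letting $t\to\infty$ as in Lemma \ref{lem:rec} proves the claim.

So $b=u(z)a(\lambda)\in\mathcal B(y)$ for some $\lambda\in\qp^\times$. Multiplying by an element of $a(\mathcal A)$, we may assume that $|\lambda|<1$. If $n$ is the index of $\mathcal A$, then
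$$b^na(\lambda^{-n})=u\big((1+\lambda+\dots+\lambda^{n-1})z\big)\in\mathcal B(y).$$
Lemma \ref{lem:W} gives $z\in\qp$.
\end{proof}

\begin{thm}\label{thm:blowup}
For a.e.\ $y$, there is a neighborhood $O$ of $e$ in $G$ such that $g\in O$ and $yg\in Z_0$ imply $g\in H$.
\end{thm}
\begin{proof}
Let $\eta=1/100$. Take a compact set $L$ with $\mu(L)>1-\eta$ on which Lemma \ref{lem:parallel} holds. Call $k\in\Z$ \emph{good} if
$$\nu_j\{t:x_ju(t)a^{k-j}\in L\}\geq\tfrac12\qquad\text{for all }j\in\Z.$$
By \eqref{eq:cond} and Doob's maximal inequality, $k$ is good with probability at least $1-2\eta$. Call $j$ \emph{diffuse} if $\nu_j$ gives mass at most $1/8$ to every ball of radius $\rho$. By Lemma \ref{lem:rec}, we can fix $\rho\in(0,1)$ so that this has probability at least $1-\eta$. By the ergodic theorem, almost surely the following holds for all large $M$:
\begin{equation}\label{eq:density}
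\text{fewer than $M/4$ integers in $[-2M,2M]$ fail to be good and diffuse.}
\end{equation}
Fix such an outcome, with $y_0$ satisfying Lemma \ref{lem:parallel}. Suppose that the theorem fails at $y_0$. Then $y_0v(q)\in Z_0$ for arbitrarily small $q\neq0$. These $q$ are non-constant by Lemma \ref{lem:parallel}.

\noindent\textbf{Step 1.} \emph{Choice of two times.} Let $\ell_i\geq1$ be the valuation of the coefficient $q_i$. By \eqref{eq:poly}, we have $y_jv(q^{a^j})\in Z_0$ and
$$\|q^{a^j}\|=p^{-n(j)},\qquad n(j)=\min(\ell_0-j,\ \ell_1,\ \ell_2+j).$$
Let $j_0$ be the largest $j\leq0$ with $\ell_0-j\geq\min(\ell_1,\ell_2+j)$. It exists because $q$ is non-constant. Put $M=n(j_0)$. If $j_0=0$, then $M=\min(\ell_1,\ell_2)$. If $j_0<0$, then maximality gives $M\geq\ell_0-1+|j_0|$. In both cases $M\geq|j_0|$, and $M\to\infty$ as $q\to0$.

For $j_0-M/2\leq j\leq j_0$, we have $n(j)=\min(\ell_1,\ell_2+j)\in[M/2,M]$. So on this interval, $k(j)=j+n(j)$ is strictly increasing, and both $j$ and $k(j)$ lie in $[-2M,2M]$. The interval contains more than $M/2$ integers. By \eqref{eq:density}, it contains a diffuse $j$ for which $k(j)$ is good. Fix this $j$ and put $n=n(j)\geq M/2$.

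\noindent\textbf{Step 2.} \emph{The blowup.} Since $x_j=y_ju(-t_j)$ with $t_j\in\zp$, we have $x_jv(\tilde q)\in Z_0$ for a polynomial $\tilde q$ of norm $p^{-n}$. By \eqref{eq:small}, the inequality $|\tilde q(t)|\geq\rho^2p^{-n}$ holds on a set of $\nu_j$-measure at least $3/4$. As $k(j)$ is good, some $t$ in this set satisfies $y'=x_ju(t)a^n\in L$. By \eqref{eq:poly},
$$y'v(q')\in Z_0,\qquad q'(s)=p^{-n}\tilde q(t+p^ns).$$
The constant term of $q'$ has absolute value in $[\rho^2,1]$. Its other coefficients have absolute value at most $p^{-n}$. Letting $q\to0$ and passing to a subsequence, we obtain $y\in L$ and $w\in\qp^\times$ with $yu(\omega w)\in Z_0$. This contradicts the choice of $L$.
\end{proof}

\begin{cor}\label{cor:conical}
For $\mathbf m$-a.e.\ $(\Gamma g,\nu)$, the measure $\nu$ is non-atomic, and $gt$ is a conical limit point of $\Gamma^{gH}$ for $\nu$-a.e.\ $t$. In particular, $\Gamma^{gH}$ is non-elementary.
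\end{cor}
\begin{proof}
Write $x_0=\Gamma g$. Almost surely, $y_0a^n\to y_0$ along a sequence $n\to\infty$. All these points lie in $Z_0$. By Theorem \ref{thm:blowup}, we eventually have
$$\gamma_ngu(t_0)a^n=gu(t_0)h_n$$
with $\gamma_n\in\Gamma$, $h_n\in H$ and $h_n\to e$. Then $\gamma_n\in\Gamma^{gH}$, so $gt_0$ is conical for $\Gamma^{gH}$. It remains to recall that $t_0$ has conditional law $\nu_0$.
\end{proof}

\section{Closed and dense orbits}

We now pass from the limiting circles of Section \ref{s:unip} to the circles that approximate them.

\subsection{Isolation}

\begin{prop}\label{prop:isol}
Let $Z$ be $N$-free, and let $g_k\to g$ in $G$ with $\Gamma g_k\in Z$. Suppose that there are three distinct $t\in\qp$ such that
\begin{enumerate}
\item $gt$ is a conical limit point of $\Gamma^{gH}$, and
\item $t=\lim t_k$ for some $t_k\in\qp$ with $g_kt_k\in\Lambda$.
\end{enumerate}
Then $g_kH=gH$ for all large $k$.
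\end{prop}
\begin{proof}
Suppose not. Pass to a subsequence and write $g_k=gv(q_k)h_k$, with $0\neq q_k\to0$ and $h_k\to e$ in $H$. Replacing $t_k$ by $h_kt_k$, we may assume that $h_k=e$. Write $q_k=\lambda_kf_k$ with $\lambda_k\in\qp^\times$ and $\|f_k\|=1$. We may assume that $f_k\to f\neq0$. One of the three points $t$ satisfies $f(t)\neq0$; fix it.

Put $b_k=u(t_k)a(\lambda_k)$. By Lemma \ref{lem:zoom}, we may assume that $\Gamma g_kb_k\to x\in\RF$. By \eqref{eq:poly}, the polynomials $q_k^{b_k}$ converge to the constant $f(t)$. Since $g_kb_k=gb_kv(q_k^{b_k})$, it follows that
$$\Gamma gb_k\to xu(-\omega f(t)).$$
The group $\Delta=g^{-1}\Gamma^{gH}g<H$ is non-elementary by (1). For $\delta\in\Delta$, we have $\Gamma gv(q_k^\delta)=\Gamma gv(q_k)\delta\in Z$. Multiply by $b_k$ and let $k\to\infty$. This gives
\begin{equation}\label{eq:offsets}
xu\big(\omega(f^\delta(t)-f(t))\big)\in Z\qquad\text{for all }\delta\in\Delta.
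\end{equation}

The function $\varphi(h)=f^h(0)$ on $H$ is continuous and right $U^-$-invariant, and $\varphi(ha(\lambda))=\lambda^{-1}\varphi(h)$. Moreover, $f^\delta(t)=\varphi(\delta u(t))$. By Corollary \ref{cor:horo}, the closure of $\{f^\delta(t):\delta\in\Delta\}$ contains a neighborhood of $f(t)$. By \eqref{eq:offsets} and $U$-invariance, $xu(p^l\OO)\subset Z$ for some $l$. Then $xa^nu(p^{l-n}\OO)\subset Z$ for all $n$. Any accumulation point $x'\in\RF$ of $(xa^n)_{n\geq0}$ satisfies $x'N\subset Z$, a contradiction.
\end{proof}

\begin{prop}\label{prop:dim}
Suppose that $\cl{\Gamma C}$ is $N$-free and $\dim_A(C\cap\Lambda)>0$. Then conclusions (1) and (2) of Theorem \ref{thm:main} hold.
\end{prop}
\begin{proof}
Let $Z\subset\FX$ correspond to $\cl{\Gamma C}$, and let $\mathcal S$ be as in Section \ref{s:unip}. Suppose we are given states $s^{(k)}=(\Gamma g_k,\nu^{(k)})\in\mathcal S$ with $g_kH=C$, such that
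\begin{equation}\label{eq:entropy}
\liminf_{k\to\infty}\tfrac1k\,\mathsf H(\nu^{(k)}\bmod p^k)>0.
\end{equation}
Start the chain at $s^{(k)}$, and let $\mathbf m_k$ be the average of its laws at times $0,\dots,k-1$. The chain rule gives $\int\ent\,d\mathbf m_k=\frac1k\mathsf H(\nu^{(k)}\bmod p^k)$. Pass to a subsequence along which $\mathbf m_k\to\mathbf m_\infty$. The limit is stationary and $\int\ent\,d\mathbf m_\infty>0$. So it has an ergodic component $\mathbf m$ with $\int\ent\,d\mathbf m>0$ and $\supp\mathbf m\subset\supp\mathbf m_\infty$. Choose $(\Gamma g,\nu)\in\supp\mathbf m$ satisfying Corollary \ref{cor:conical}.

If $\nu'_k\to\nu$, then each point of $\supp\nu$ is a limit of points of $\supp\nu'_k$. So Proposition \ref{prop:isol} applies to every sequence in $\mathcal S$ converging to $(\Gamma g,\nu)$. Hence there is an open neighborhood $\mathcal U$ of $(\Gamma g,\nu)$ in $\mathcal S$ whose first coordinates lie in $\Gamma g\PGL(\zp)$. Since $\mathbf m_\infty(\mathcal U)>0$, along the subsequence we have
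\begin{equation}\label{eq:visits}
\liminf\mathbf m_k(\mathcal U)>0.
\end{equation}
In particular, $gH\in\Gamma C$. We may choose $g$ with $gH=C$, and $\Gamma^C$ is non-elementary.

To prove (1), it remains to find the states $s^{(k)}$. Choose $g_k$ realizing $N_k(C)$. Passing to a suitable sub-ball of $g_k\zp$ loses at most a factor $p$, and ensures that some point of $C\cap\Lambda$ lies outside the ball. The stabilizer of $\zp$ in $H$ acts on $\zp$ by isometries and is transitive on the complement. So we may also assume that $g_k\infty\in\Lambda$. Choose one point of $g_k^{-1}\Lambda\cap\zp$ in each coset of $p^k\zp$ that meets this set, and let $\nu^{(k)}$ be uniform on these points. Then \eqref{eq:entropy} holds.

Suppose that (2) fails. By Frostman's lemma, there are $g_0$ with $g_0H=C$ and $g_0\infty\in\Lambda$, and a probability measure $\nu^{(0)}$ on $\zp$, with two properties. First, for $\nu^{(0)}$-a.e.\ $t$, the point $g_0t$ lies in $\Lambda$ and is not conical for $\Gamma^C$. Second, balls of radius $p^{-k}$ have measure $O(p^{-\beta k})$ for some $\beta>0$. The constant sequence $s^{(k)}=(\Gamma g_0,\nu^{(0)})$ then satisfies \eqref{eq:entropy}. The digits of the chain are those of a point $t$ with law $\nu^{(0)}$. If the chain is in $\mathcal U$ at time $n$, then
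$$\gamma g_0u(t)a^n\in g\PGL(\zp)$$
for some $\gamma\in\Gamma$, and necessarily $\gamma\in\Gamma^C$. As $g_0t$ is not conical, this happens almost surely for only finitely many $n$. So $\mathbf m_k(\mathcal U)\to0$, contradicting \eqref{eq:visits}.
\end{proof}

\subsection{Closed orbits}
Let $gH$ be $R$-thick with $\Gamma g\in\RF$, and put $T=g^{-1}\Lambda\cap\qp$. Applying the definition to the frames $gu(t)a^n$ gives:
\begin{equation}\label{eq:thick}
\text{for all $t\in T$ and $n\in\Z$, some $t'\in T$ satisfies }p^{-n-R}\leq|t'-t|\leq p^{-n+R}.
\end{equation}
A non-empty closed set with this property contains a binary Cantor set of Hausdorff dimension at least $(2R+1)^{-1}\log_p2$. To see this, use \eqref{eq:thick} successively for the multiples $n$ of $2R+1$.

\begin{prop}\label{prop:closed}
Let $\mathcal D$ be a $\Gamma$-invariant set of $R$-thick circles whose closure is $N$-free. Then $\mathcal D$ is a finite union of closed discrete orbits. For $C\in\mathcal D$, the group $\Gamma^C$ is a Schottky group with limit set $C\cap\Lambda$.
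\end{prop}
\begin{proof}
Let $\mathcal K=\{g\in G:gH\in\mathcal D,\ \Gamma g\in\RF\}$. Suppose that $g_k\in\mathcal K$ and $g_k\to g$. We claim that $g_kH=gH$ for all large $k$; it is enough to prove this for a subsequence of any subsequence. So assume that the sets $g_k^{-1}\Lambda\cap\qp$ converge to a closed set $T\ni0$. This set satisfies \eqref{eq:thick}, and $gT\subset\Lambda$. The closure of the orbit of $gH$ is $N$-free. By Proposition \ref{prop:dim}, $gT$ contains infinitely many conical limit points of $\Gamma^{gH}$. The claim now follows from Proposition \ref{prop:isol}.

Hence $\mathcal K$ is closed, and $g\mapsto gH$ is locally constant on $\mathcal K$. Since $\RF$ is compact, $\mathcal K=\Gamma\mathcal K_0$ for a compact set $\mathcal K_0$, which represents only finitely many circles. So $\mathcal D$ is a finite union of orbits. Moreover, for $C=gH\in\mathcal D$, the group $\Gamma^C$ acts cocompactly on $\mathcal K\cap gH$, and hence on $S_C=\hull(C\cap\Lambda)$. It is therefore finitely generated with limit set $C\cap\Lambda$.

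It remains to show that $\Gamma^C\backslash gH\to\FX$ is proper, for this implies that $\Gamma C$ is closed and discrete. Let $\mathbf o$ be the standard vertex of $T_G$. If $\Gamma^Cgh_k$ leaves every compact set, then $d(gh_k\mathbf o,S_C)\to\infty$. Translating by $\Gamma^C$ and passing to a subsequence, we may assume that all $gh_k\mathbf o$ have the same nearest point in $S_C$, and that they converge to a point of $C$. This point is not in $\partial S_C=C\cap\Lambda$. So $d(gh_k\mathbf o,S_\Gamma)\to\infty$, and $\Gamma gh_k$ leaves every compact set.
\end{proof}

\begin{lem}\label{lem:stable}
Suppose that no circle meets $\Lambda$ in exactly one point. If $g_k\to g$, $t\in\qp$ and $gt\in\Lambda$, then there are $t_k\to t$ in $\qp$ with $g_kt_k\in\Lambda$ for all large $k$.
\end{lem}
\begin{proof}
Multiplying all the frames by $u(t)a^l$ for arbitrary $l$, we see that it suffices to prove the following: if $g0\in\Lambda$, then $g_k\zp$ meets $\Lambda$ for large $k$. Suppose that this fails along a subsequence. Let $n_k$ be the largest integer such that $g_k(\zp+p^{n_k}\OO)$ meets $\Lambda$. It is finite, and $n_k\to\infty$. Choose $t_k\in\zp$ and $z_k\in\OO$ with $g_k(t_k+p^{n_k}z_k)\in\Lambda$, and put
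$$f_k=g_ku(t_k)a^{n_k}=g_ku(t_k+p^{n_k}z_k)a^{n_k}u(-z_k).$$
By Lemma \ref{lem:zoom}, along a subsequence $\gamma_kf_k\to f$, with $\gamma_k\in\Gamma$ and $f\infty\in\Lambda$. By maximality of $n_k$, the set $\gamma_kf_k(p^{-n_k}\zp+p\OO)$ misses $\Lambda$. Each point of $f\qp$ lies in this set for large $k$. So the circle $fH$ meets $\Lambda$ only at $f\infty$, a contradiction.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The circle $C$ lies in a component, which is closed and $\Gamma$-invariant. If $\cl{\Gamma C}$ is not $N$-free, then it equals this component by Lemma \ref{lem:comp}. Otherwise Proposition \ref{prop:dim} gives (1) and (2), and Proposition \ref{prop:closed} with $\mathcal D=\Gamma C$ gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
If $C\cap\Lambda=\varnothing$, then along any sequence of distinct elements $\gamma\in\Gamma$ the circles $\gamma C$ shrink to points. So $\Gamma C$ is closed and discrete.

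By Lemma \ref{lem:stable}, $\CC_\Lambda$ is open. By the same lemma, the sets
$$\{x\in\RF:xu(t)\in\RF\text{ for some }t\in\qp\text{ with }p^{-R}\leq|t|\leq p^R\}$$
are open in $\RF$. They increase with $R$, and they cover $\RF$ by the three-point property. By compactness, all circles in $\CC_\Lambda$ are $R$-thick for a single $R$. Theorem \ref{thm:main} now gives the three alternatives, which are exclusive since components are open. Proposition \ref{prop:closed} and Lemma \ref{lem:comp} give the last assertion.

It remains to identify the components. Choose a coordinate in which $0,1,\infty\in\Lambda$. For each $z\in\K^\times$, the circle $z\qp\cup\{\infty\}$ contains a third point $z'$ of $\Lambda$. By Lemma \ref{lem:horo}(2), $z'^2\in\Sigma$. So $\K^{\times2}\subset\Sigma\qp^\times$. The determinant of $\gamma\in\Gamma$ agrees with its multiplier modulo squares, and hence $D_\Gamma\subset\Sigma\qp^\times$. Conversely, $\det g\bmod D_\Gamma$ is a continuous $\Gamma$-invariant function on $E$, and it is multiplied by $\lambda$ under $a(\lambda)$. It is constant on the orbit closure $E_0$, so $\Sigma\subset D_\Gamma$. Therefore $\Theta=\K^\times/D_\Gamma$, and $\tau(\Gamma g)$ is a constant multiple of $\det g$.
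\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
One direction follows from Theorem \ref{thm:three}. For the other, suppose that the set $\CC_2$ of circles meeting $\Lambda$ in exactly two points is non-empty. Its elements have elementary stabilizers. By Lemma \ref{lem:stable}, $\CC_2$ is closed, and $C\cap\Lambda$ depends continuously on $C\in\CC_2$. We find $C\in\CC_2$ whose orbit closure has empty interior.

If $\CC_2$ has empty interior, any $C\in\CC_2$ will do. Otherwise, by the density of pairs of fixed points, some $C\in\CC_2$ passes through $\gamma^+$ and $\gamma^-$ for some $\gamma\neq e$ in $\Gamma$. The $\Gamma$-orbit of $\{\gamma^+,\gamma^-\}$ is closed in the space of pairs of distinct points, since only finitely many translates of the axis of $\gamma$ pass through each vertex. So every circle in $\cl{\Gamma C}$ passes through a translate of this pair. The circles through a given pair form a closed nowhere dense set. By Baire's theorem, $\cl{\Gamma C}$ has empty interior.
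\end{proof}

\end{document}
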